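# A short proof of the Krauel–Shafiq–Wood theorem on $\mathfrak{sl}(2)$ torus 1-point functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krauel, Shafiq and Wood found the first non-vanishing torus 1-point functions of the affine $\mathfrak{sl}_2$ vertex operator algebras at non-negative integral level. They showed that these form a vector-valued modular form with rational coefficients and explicit exponents. We give a short proof of all six parts of their theorem. It uses no resolutions, character formulae or $q$-series identities, and rests on a weight count and the positivity of $\operatorname{tr}(e^mf^m)$. We also show that at positive level this form generates all the 1-point functions under modular differential operators, in every dimension.

## 1. The theorem

Let $\mathfrak g=\mathfrak{sl}_2$, with its standard basis $e,h,f$. Fix an integer $k\ge0$ and let $V=L(k,0)$ be the simple affine vertex operator algebra, of central charge $c=3k/(k+2)$. Its simple modules are $L(k,\mu)$ for $0\le\mu\le k$, with lowest conformal weights
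$$\Delta_\mu=\frac{\mu(\mu+2)}{4(k+2)}.$$
For $W=L(k,\mu)$, let $W_n$ and $W_{[n]}$ be the eigenspaces of $L_0$ and of Zhu's square-bracket operator $L_{[0]}$ with eigenvalue $\Delta_\mu+n$. Vectors in $W_n$ have *depth* $n$. The space $W_0$ is the simple $\mathfrak g$-module of highest weight $\mu$.

Fix an even weight $\lambda=2m$ with $0\le\lambda\le k$. Put $U=L(k,\lambda)$ and let $v$ be its highest weight vector. By the fusion rules [TK, FZ], the space of intertwining operators of type $\binom{L(k,\mu)}{U\ \ L(k,\mu)}$ is one-dimensional for
$$\mu\in\Xi=\{m,m+1,\dots,k-m\},$$
and is zero otherwise. (For odd $\lambda$ these spaces all vanish.) Put $d=|\Xi|=k-\lambda+1$.

For $\mu\in\Xi$ choose a non-zero such operator $\mathcal Y_\mu$. For $w\in U$, let $o(w)$ be the depth-preserving mode of $\mathcal Y_\mu(w,z)$. With $q=e^{2\pi i\tau}$, the torus 1-point functions are
$$
\psi^\mu(w,\tau)=q^{a_\mu}\sum_{n\ge0}q^n\operatorname{tr}_{L(k,\mu)_n}o(w),
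\qquad
a_\mu=\Delta_\mu-\frac c{24}=\frac{(\mu+1)^2}{4(k+2)}-\frac18. \tag{1.1}
$$
Write $\Psi=(\psi^\mu)_{\mu\in\Xi}$, a column vector. We often omit $\tau$. An $L_{[0]}$-eigenvector $w$ is *torus primary* if
$$
\Psi(w)\ne0,\qquad \Psi(L_{[n_1]}\cdots L_{[n_r]}w)=0\quad\text{for all } r\ge1,\ n_i\ge1. \tag{1.2}
$$
Let $\nu$ be the multiplier system of $\eta^{2\Delta_\lambda}$, where $\eta$ is Dedekind's function. Thus $\nu(T)=e^{2\pi i\Delta_\lambda/12}$ for $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

**Theorem 1** (Krauel–Shafiq–Wood [KSW, Theorem 4.2]). *Let $u=f_{[-1]}^{\,m}v$ and $\mu\in\Xi$.*

1. *$\psi^\mu$ vanishes on $U_{[n]}$ for $n<m$.*

2. *The kernel $N$ of $\psi^\mu$ on $U_{[m]}$ has codimension one. Up to rescaling and adding elements of $N$, the vector $u$ is the unique torus primary vector in $U_{[m]}$. Every vector in $f_{-1}^mv+\bigoplus_{n<m}U_n$ satisfies (1.2) and has the same 1-point functions as $u$, so it may replace $u$ below.*

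3. *The leading exponent of $\psi^\mu(u)$ is $a_\mu=\frac{2\mu^2+4\mu-k}{8(k+2)}$. These exponents give equality in Mason's weight bound [Ma]:*
$$\Delta_\lambda+m=\frac{12}{d}\sum_{\mu\in\Xi}a_\mu+1-d .$$

4. *The $\mathcal Y_\mu$ can be normalised so that every $\psi^\mu(u)$ has rational coefficients.*

5. *The functions $\psi^\mu(u,\tau)$ are linearly independent, and so are the functionals $\psi^\mu(-,\tau)$. So the spaces of 1-point functions, evaluated at $u$ or unevaluated, both have dimension $d$. The vector $\Psi(u)$ is a weakly holomorphic vector-valued modular form of weight $\Delta_\lambda+m$ and multiplier system $\nu$, for a representation $\rho$ of $\mathrm{SL}_2(\mathbb Z)$ with*
$$\rho(T)=\operatorname{diag}\big(e^{2\pi i(a_\mu-\Delta_\lambda/12)}\big)_{\mu\in\Xi}.$$

6. *If $\lambda\ge-2+\sqrt{2k+4}$, then $\Psi(w)$ is a holomorphic vector-valued modular form for every $L_{[0]}$-eigenvector $w\in U$. Moreover, the following are equivalent:*
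   - *(i) $\Psi(u)$ is a holomorphic vector-valued modular form;*
   - *(ii) $\lambda\ge-2+\sqrt{2k+4}$;*
   - *(iii) $k\ge d-2+\sqrt{2d-1}$ or $k\le d-2-\sqrt{2d-1}$.*

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [KSW]. Zuevsky's work on $n$-point functions [Zu] builds on that paper. Gao and Liu [GL] have since shown that the traces of a basis of intertwining operators are linearly independent for every simple, rational, $C_2$-cofinite vertex operator algebra of CFT type. This gives one clause of part 5, but does not say on which vectors the traces are non-zero.

The proof in [KSW] has three substantial steps, and we replace each of them.

| Step | In [KSW] | Here |
|---|---|---|
| Vanishing and uniqueness | BGG resolution, Verma characters, two $q$-series identities and a coefficient extraction | A weight count (Lemma 1) |
| Rationality | Integrality of singular vectors and rational bases of the simple quotients | One induction, which also shows that $\mathcal Y_\mu$ is non-zero at depth zero (Lemma 2) |
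| Non-vanishing | A computation with dual bases and repeated commutation | $\operatorname{tr}(e^mf^m)>0$ (Lemma 3) |

The new proof also shows that $N$ does not depend on $\mu$, and it gives the leading coefficients in closed form. Section 5, which is not needed for Theorem 1, extends the generation results of [KSW] to all dimensions.

No result of [KSW] is assumed. We keep their choice of $u$, their use of $\mathfrak g$-invariance and of the trace at depth zero, and their deduction of parts 5 and 6 from the exponents. The induction in Lemma 2 is the familiar reduction of three-point functions to depth zero [TK], carried out over $\mathbb Q$.

## 3. Standard facts

Fix $\mu\in\Xi$ and put $W=L(k,\mu)$. The letter $x$ always denotes one of $e,h,f$.

**The Jacobi identity.** Put $\Phi(w)=\mathcal Y_\mu(w,1)\colon W\to\prod_nW_n$. For homogeneous $w$, each block $W_n\to W_{n'}$ of $\mathcal Y_\mu(w,z)$ involves a single power of $z$. Hence $\Phi$ is well defined and non-zero, and $o(w)$ is the block-diagonal part of $\Phi(w)$. At $z=1$ the commutator and normal-ordering formulae give
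$$[x_n,\Phi(w)]=\Phi(x_0w)\qquad\text{if } n=0 \text{ or } w\in U_0, \tag{3.1}$$
$$\Phi(x_{-1}w)=\sum_{n<0}x_n\Phi(w)+\sum_{n\ge0}\Phi(w)x_n . \tag{3.2}$$
In each block the sums are finite.

**Square brackets** [Z, §4]. The modes $x_{[n]},L_{[n]}$ obey the same commutation relations as $x_n,L_n$. The difference $x_{[n]}-x_n$ is a series in the $x_j$ with $j>n$. The two gradings define the same filtration:
$$U_{\le n}:=\bigoplus_{j\le n}U_j=\bigoplus_{j\le n}U_{[j]}.$$
In particular,
$$u\in U_{[m]},\qquad u\equiv f_{-1}^mv \pmod{U_{\le m-1}}. \tag{3.3}$$

**The contravariant form** [K, §9.4]. The module $W$ has a non-degenerate symmetric bilinear form for which the highest weight vector has square $1$, distinct $W_n$ are orthogonal, and
$$(x_nb,b')=(b,x^t_{-n}b'),\qquad e^t=f,\quad f^t=e,\quad h^t=h.$$
Call a vector of $W$ or $U$ *rational* if it is a $\mathbb Q$-linear combination of monomials in the $x_n$ applied to the highest weight vector. The form takes rational values on rational vectors, since $k$, $\mu$ and the structure constants are integers.

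**Modular covariance** ([Mi]; [H, Theorem 7.3]). Since $V$ is rational and $C_2$-cofinite, the series (1.1) converge to holomorphic functions on the upper half-plane. For each $\gamma\in\mathrm{SL}_2(\mathbb Z)$ there is a constant matrix $\rho(\gamma)$ such that, for all $n$ and all $w\in U_{[n]}$,
$$\Psi(w,\gamma\tau)=\nu(\gamma)\,j(\gamma,\tau)^{\Delta_\lambda+n}\rho(\gamma)\Psi(w,\tau),\qquad j(\gamma,\tau)=\gamma_{21}\tau+\gamma_{22}. \tag{3.4}$$
This general theorem is also an input of [KSW]. We need (3.4) in Theorem 1 only for the modularity assertions of parts 5 and 6.

## 4. Proof of Theorem 1

Let $\mathfrak gU$ be the span of the vectors $x_0w$ with $w\in U$. By (3.1), $o(x_0w)=[x_0,o(w)]$ has trace zero on each $W_n$. Hence
$$\Psi(\mathfrak gU)=0. \tag{4.1}$$

**Lemma 1.** *We have $U_{\le m-1}\subset\mathfrak gU$ and $U_{\le m}\subset\mathfrak gU+\mathbb Cf_{-1}^mv$.*

*Proof.* Apply the Poincaré–Birkhoff–Witt theorem with the zero modes on the left and the positive modes on the right. It shows that, modulo $\mathfrak gU$, the space $U_n$ is spanned by monomials in at most $n$ negative modes applied to $v$. Such a vector has $h_0$-weight at least $2m-2n$, with equality only for $f_{-1}^nv$. A vector of non-zero $h_0$-weight lies in $h_0U\subset\mathfrak gU$. So for $n\le m$ only $f_{-1}^mv$ can survive. ∎

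**Lemma 2.** *The operator $\mathcal Y_\mu$ can be normalised so that $o(v)=e_0^m$ on $W_0$. Then $\psi^\mu(w)$ has rational coefficients for every rational $w\in U$.*

*Proof.* By (3.1), $o(v)$ commutes with $e_0$. On $W_0$ the operator $e_0$ is a single Jordan block, so $o(v)|_{W_0}$ is a polynomial in $e_0$. Since $[h_0,o(v)]=2m\,o(v)$, it equals $\alpha e_0^m$ for some $\alpha\in\mathbb C$. We claim that
$$(b,\Phi(w)b')\in\mathbb Q\alpha\qquad\text{for all rational } w\in U \text{ and } b,b'\in W. \tag{4.2}$$

The negative modes are generated over $\mathbb Q$ by $e_{-1},h_{-1},f_{-1}$. So a rational vector of positive depth is a rational combination of vectors obtained by applying some $x_{-1}$ to a rational vector of smaller depth. Repeated use of (3.2) therefore reduces the claim to $w\in U_0$. For such $w$, (3.1) gives
$$
\begin{aligned}
(b,\Phi(w)x_{-1}b')&=(x_1^tb,\Phi(w)b')-(b,\Phi(x_0w)b'),\\
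(x_{-1}b,\Phi(w)b')&=(b,\Phi(w)x^t_1b')+(b,\Phi(x^t_0w)b').
\end{aligned}
$$
Each identity lowers the total depth, so by induction we may also assume $b,b'\in W_0$. By linearity we may take $w=f_0^jv$. Then (3.1) gives $o(w)=\alpha(\operatorname{ad}f_0)^j(e_0^m)$ on $W_0$, and (4.2) follows.

Since $\Phi\ne0$, (4.2) forces $\alpha\neq0$. Rescale $\mathcal Y_\mu$ so that $\alpha=1$. Take any basis $(b_i)$ of $W_n$ consisting of rational vectors. The matrices $G_{ij}=(b_i,b_j)$ and $B_{ij}=(b_i,\Phi(w)b_j)$ are rational, so $\operatorname{tr}_{W_n}o(w)=\operatorname{tr}(G^{-1}B)$ is rational. ∎

From now on we use this normalisation.

**Lemma 3.** *We have $\operatorname{tr}_{W_0}o(f_{-1}^mv)>0$.*

*Proof.* In the block $W_0\to W_0$ of (3.2), only the term $n=0$ contributes. So $o(f_{-1}w)=o(w)f_0$ on $W_0$, and therefore
$$o(f_{-1}^mv)=e_0^mf_0^m\quad\text{on } W_0 .$$
Realise $W_0$ as the homogeneous polynomials of degree $\mu$ in $X,Y$, with $e_0=X\partial_Y$ and $f_0=Y\partial_X$. Then $e_0^mf_0^m$ multiplies $X^{\mu-i}Y^i$ by $(m!)^2\binom{\mu-i}{m}\binom{m+i}{m}$. These numbers are non-negative, and the one with $i=0$ is positive because $\mu\ge m$. ∎

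We now read off the theorem.

**Parts 1 and 2.** By Lemma 1 and (4.1), $\Psi$ vanishes on $U_{\le m-1}$. This is part 1. By (3.3), $\Psi$ takes the value $\Psi(u)$ on all of $f_{-1}^mv+U_{\le m-1}$. By Lemma 3, every component of $\Psi(u)$ is non-zero.

By Lemma 1 again, each $w\in U_{\le m}$ is congruent modulo $\mathfrak gU$ to a multiple of $u$. Hence $N=U_{[m]}\cap\mathfrak gU$ for every $\mu$, and $U_{[m]}=N\oplus\mathbb Cu$. The positive modes $L_{[n]}$ map $U_{\le m}$ into $U_{\le m-1}$, so the second condition in (1.2) holds on all of $U_{\le m}$. Thus the torus primary vectors in $U_{[m]}$ are exactly those outside $N$, and part 2 follows.

**Part 3.** By Lemma 3 the leading exponent of $\psi^\mu(u)$ is $a_\mu$. Put $\kappa=k+2$. The $d$ consecutive integers $\mu+1$, for $\mu\in\Xi$, have mean $\kappa/2$ and variance $(d^2-1)/12$. Using (1.1) and $d=\kappa-\lambda-1$, we get
$$\frac{12}d\sum_{\mu\in\Xi} a_\mu=\frac{3\kappa^2+d^2-1}{4\kappa}-\frac32=\Delta_\lambda+k-m=\Delta_\lambda+m+d-1 .$$

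**Part 4.** Apply Lemma 2 to $w=f_{-1}^mv$.

**Part 5.** The leading exponents $a_\mu$ increase strictly with $\mu$. So the $\psi^\mu(u,\tau)$ are linearly independent, and hence so are the $\psi^\mu(-,\tau)$. By the fusion rules they span the respective spaces of 1-point functions.

Now take $w=u$ in (3.4). The scalar factor $\nu(\gamma)j(\gamma,\tau)^{\Delta_\lambda+m}$ is a cocycle, so the independence of the components forces $\rho$ to be a representation. Taking $\gamma=T$ and comparing with (1.1) gives $\rho(T)$. The expansions (1.1) are meromorphic at the cusp.

**Part 6.** By (1.1), all exponents in any $\Psi(w)$ are at least $a_m$. By part 3, $a_m$ occurs in $\Psi(u)$. So (i) is equivalent to $a_m\ge0$, and in that case every $\Psi(w)$ is holomorphic at the cusp. Finally,
$$16(k+2)\,a_m=(\lambda+2)^2-(2k+4)=(k-d+2)^2-(2d-1),$$
so $a_m\ge0$ is equivalent to each of (ii) and (iii). This completes the proof of Theorem 1. ∎

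**Remark.** Summing the eigenvalues in Lemma 3 by Vandermonde's convolution gives
$$\psi^\mu(u,\tau)=(m!)^2\binom{\mu+m+1}{2m+1}\,q^{a_\mu}\big(1+O(q)\big).$$

## 5. A generator in every dimension

Let $\mathcal M=\bigoplus_n\mathcal M_n=\mathbb C[G_4,G_6]$ be the ring of holomorphic modular forms, where
$$G_{2l}=-\frac{B_{2l}}{(2l)!}+\frac2{(2l-1)!}\sum_{n\ge1}\frac{n^{2l-1}q^n}{1-q^n}$$
and $B_{2l}$ is a Bernoulli number. The modular derivative acts in weight $p$ by $\partial=q\frac{d}{dq}+pG_2$ and raises the weight by $2$. Put $\mathcal V_n=\{\Psi(w):w\in U_{[n]}\}$ and $\mathcal V=\bigoplus_n\mathcal V_n$.

For $\lambda\ge2$ and $d\le3$, it is shown in [KSW, Section 5] that $\Psi(u)$ generates $\mathcal V$ under $\mathcal M$ and $\partial$. The case $d=4$ is treated there under a cyclicity hypothesis. These restrictions can be removed.

**Theorem 2.** *For every $k\ge1$ and every even $\lambda$ with $0\le\lambda\le k$, the space $\mathcal V$ is closed under $\partial$ and is a free $\mathcal M$-module with basis $\Psi(u),\partial\Psi(u),\dots,\partial^{d-1}\Psi(u)$. In particular,*
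$$\sum_{n\ge0}(\dim\mathcal V_n)\,t^n=\frac{t^m(1-t^{2d})}{(1-t^2)(1-t^4)(1-t^6)} .$$

The first step of the proof uses Mason's modular Wronskian [Ma]; compare also [G, Theorem 3.4]. The second adapts an induction of Dong and Mason [DM], also used in [KSW], with a current in place of the Virasoro field.

*Proof.* **Step 1: every element of $\mathcal V$ is a unique $\mathcal M$-combination of the stated vectors.** Put
$$A=\sum_{\mu\in\Xi}a_\mu,\qquad D=\det\big(\Psi(u),\partial\Psi(u),\dots,\partial^{d-1}\Psi(u)\big).$$
Row $\mu$ has entries in $q^{a_\mu}\mathbb C[[q]]$, so $D\in q^A\mathbb C[[q]]$. The coefficient of $q^A$ is the product of the leading coefficients of the $\psi^\mu(u)$ and the Vandermonde determinant of the $a_\mu$. It is therefore non-zero.

By Theorem 1(3), $D$ has weight $d(\Delta_\lambda+m)+d(d-1)=12A$. Its multiplier $\nu^d\det\rho$ has modulus one, since $\mathrm{SL}_2(\mathbb Z)$ has finite abelianisation. So $D/\eta^{24A}$ is holomorphic on the disc $|q|<1$ and has $\mathrm{SL}_2(\mathbb Z)$-invariant modulus. Every orbit meets $|q|\le e^{-\pi\sqrt3}$, so the maximum principle makes this function a non-zero constant. Hence $D$ has no zeros in the upper half-plane.

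For $w\in U_{[n]}$, Cramer's rule now gives the unique expression
$$\Psi(w)=\sum_{j=0}^{d-1}\frac{D_j}{D}\,\partial^j\Psi(u),$$
where $D_j$ is obtained from $D$ by replacing the column $\partial^j\Psi(u)$ with $\Psi(w)$. By (3.4), $D_j/D$ transforms with weight $n-m-2j$ and trivial multiplier. It is holomorphic at the cusp because $D_j\in q^A\mathbb C[[q]]$ by (1.1). So $D_j/D\in\mathcal M_{n-m-2j}$.

**Step 2: $\mathcal V$ is closed under $\mathcal M$ and $\partial$.** Zhu's recursion ([Z]; [Mi, Proposition 3.3]) states that, for $y\in V$ and $w\in U$,
$$\psi^\mu(y_{[-1]}w)=\operatorname{tr}_{L(k,\mu)}o(y)o(w)q^{L_0-c/24}+\sum_{l\ge1}G_{2l}\,\psi^\mu(y_{[2l-1]}w). \tag{5.1}$$
Take $y=L_{[-1]}^{2r}h_{-1}\mathbf 1/(2r)!$ with $r\ge1$. Then $y_{[n]}=\binom n{2r}h_{[n-2r]}$, and $o(y)=0$ because $L_{[-1]}=L_{-1}+L_0$. So for all $w'\in U$,
$$\Psi(h_{[-2r-1]}w')=(2r+1)G_{2r+2}\Psi(h_{[1]}w')+\sum_{l\ge r+2}\binom{2l-1}{2r}G_{2l}\Psi(h_{[2l-2r-1]}w'). \tag{5.2}$$

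Since $[h_{[1]},h_{[-1]}]=2k\neq0$, every $w\in U_{[n]}$ equals $h_{[1]}w'$ for the finite sum
$$w'=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!\,(2k)^{j+1}}\,h_{[-1]}^{j+1}h_{[1]}^jw\in U_{[n+1]}.$$
For this $w'$, the arguments of $\Psi$ in the last sum of (5.2) lie in spaces $U_{[n']}$ with $n'<n$. Induction on $n$ therefore gives $G_{2r+2}\mathcal V_n\subset\mathcal V_{n+2r+2}$ for all $r\ge1$. So $\mathcal V$ is an $\mathcal M$-module.

Finally, let $\omega$ be the conformal vector and take $y=\omega-\frac c{24}\mathbf 1$ in (5.1). For $w\in U_{[n]}$ this gives
$$\partial\Psi(w)=\Psi(L_{[-2]}w)-\sum_{l\ge2}G_{2l}\Psi(L_{[2l-2]}w)\in\mathcal V_{n+2}.$$
Thus $\mathcal V$ contains the $\mathcal M$-span of the $\partial^j\Psi(u)$, and Step 1 completes the proof. ∎
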